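\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{{\bf n}}
\newcommand{\vac}{{\bf e}_3}
\newcommand{\Lt}{\widetilde L}
\newcommand{\CC}{{\cal C}}
\newcommand{\NN}{{\cal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Discrete Breathers in Easy-Axis Spin Chains\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the easy-axis ferromagnetic spin chain has a discrete breather of every frequency $\omega\in(0,1)$ at every value of the coupling $\alpha$. Indeed, for each such frequency a continuous path of breathers joins the uncoupled chain to the continuum soliton. The path starts from the 1-site breather when $\omega$ is near 1, and from multi-site breathers of unbounded width as $\omega\to0$. Stability is then analyzed on the infinite chain. It is proved that, as $\alpha\to\infty$, the breather passes through infinitely many alternating bands of nonlinear stability and linear instability. Asymptotic formulae are obtained for the band edges and for the exponentially small growth rate, and the constant in the latter is shown to be nonzero. These results establish the continuation and stability conjectures of Speight and Sutcliffe.
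\end{abstract}

\section{Introduction}

A discrete breather is a solution of a lattice system which is periodic in time and localized in space. Existence proofs usually perturb away from a limit in which the problem is simple, either the uncoupled lattice \cite{MA} or the continuum \cite{JW}. Such proofs do not say whether the solutions found in the two limits are related. Stability near the continuum is also delicate, because it is decided by an eigenvalue which vanishes to all orders in the lattice spacing.

In this paper we treat both questions for the classical ferromagnetic chain with isotropic exchange $\alpha$ and easy-axis anisotropy. Speight and Sutcliffe \cite{SS} proved that this chain has breathers for small $\alpha$, and that nonresonant 1-site breathers on a finite chain are then linearly stable. Their computations led them to two conjectures. The first is that for every frequency $\omega\in(0,1)$ some breather of the uncoupled chain continues to the soliton. We prove this by a degree argument. The main obstacle is that a branch of breathers might widen indefinitely at bounded coupling, and we exclude this by showing that no monotone domain wall has a spin on the equator.

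The second conjecture is that breathers which approach the soliton lose and regain stability in repeating bands, with exponentially decreasing instability. We prove this too, find the spacing of the bands and the size of the instability, and show that the stable bands are nonlinearly stable. The method is to cut off the high Fourier modes of the difference equation. The resulting system can be solved almost up to the complex singularities of the soliton, and it expresses the small eigenvalue in terms of the integral of a positive function.

The other rigorous constructions for such chains that we know of are perturbative: Zolotaryuk, Flach and Fleurov \cite{ZFF} treat strongly anisotropic exchange, and Noble \cite{Nob} small amplitudes. For the discrete nonlinear Schr\"odinger (DNLS) equation, Jenkinson and Weinstein \cite{JW} proved an exponentially small upper bound on the Peierls--Nabarro barrier, while the small eigenvalues have been found by formal asymptotics (see \cite{LKP} and its references). The closest precedent for our stability result is the work of Alfimov, Korobeinikov, Lustri and Pelinovsky \cite{AKLP}, who used asymptotic and numerical methods to explain the repeated vanishing of the barrier in the saturable DNLS equation. The underlying mechanism, interference between two pairs of complex singularities, was made rigorous for homoclinic orbits of a fourth order ODE by Baldom\'a, Guardia and Pelinovsky \cite{BGP}. The use of an inner equation at the singularities goes back to Lazutkin (see \cite{Gel}, and \cite{BGM} for recent work). The idea of showing that a splitting constant is nonzero through positivity of a Borel transform was used for the H\'enon map by Gelfreich and Sauzin \cite{GS}. We borrow these ideas, but the proofs below do not rely on the results of those papers.

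\section{The spin chain and its continuum limit}\label{model}

The chain consists of unit vectors $\bn_j$, $j\in\Z$, with $\bn-\vac$ square summable, which evolve according to
\[
\dot\bn_j=-\bn_j\times\frac{\partial H}{\partial\bn_j},\qquad
H=\sum_j\Big\{\alpha(1-\bn_j\cdot\bn_{j+1})+\tfrac12[1-(\bn_j\cdot\vac)^2]\Big\}.
\]
Both $H$ and $\NN=\sum_j(1-\bn_j\cdot\vac)$ are conserved. Let $0<\omega<1$ and write
\[
f(\theta)=\sin\theta\,(\cos\theta-\omega),\qquad \beta=\cos^{-1}\omega,\qquad \kappa=\sqrt{1-\omega},
\]
so that $f>0$ on $(0,\beta)$ and $f<0$ on $(\beta,\pi)$. The configuration
$\bn_j=(\sin\theta_j\cos\omega t,-\sin\theta_j\sin\omega t,\cos\theta_j)$
is a solution precisely when
\begin{equation}\label{F}
F_j(\theta,\alpha):=f(\theta_j)-\alpha(p_{j-1}-p_j)=0,\qquad
p_j=\sin d_j,\quad d_j=\theta_j-\theta_{j+1}.
\end{equation}
Subtracting neighbouring equations gives
\begin{equation}\label{diff}
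\alpha(p_{j-1}-2p_j+p_{j+1})=f(\theta_j)-f(\theta_{j+1}),
\end{equation}
and for $\theta\in\ell_2$ summation gives
\begin{equation}\label{sums}
\alpha p_j=\sum_{l>j}f(\theta_l),\qquad
\alpha p_j^2=\sum_{l>j}f(\theta_l)(p_{l-1}+p_l).
\end{equation}

For $k\ge0$, let $S^k$ be the sequence equal to $\pi$ for $|j|<k$ and to $0$ elsewhere. It is a static solution for all $\alpha$. Changing its entries at $j=\pm k$ to $\beta$ produces a breather $B^k$ at $\alpha=0$. In the notation of \cite{SS}, $B^0,B^1,B^2,\ldots$ are $(o+)$, $(-o+)$, $(--o+),\ldots$. At $\alpha=0$ the derivative $DF$ is diagonal and invertible at each $S^k$ and $B^k$, so each has a unique local continuation in $\ell_2$.

In the continuum limit we put $\alpha=h^{-2}$ and $x=jh$. Equation (\ref{F}) becomes $\Phi''=f(\Phi)$, whose soliton solution \cite{KIK} is
\begin{equation}\label{sol}
\Phi(x)=2\tan^{-1}e^{\kappa(x+x_0)}-2\tan^{-1}e^{\kappa(x-x_0)},\qquad
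x_0=\kappa^{-1}\tanh^{-1}\kappa .
\end{equation}
Equivalently, $\tan(\Phi/2)=\kappa\,\omega^{-1/2}\,{\rm sech}\,\kappa x$. The singularities nearest the real axis are $\pm x_0\pm iy_0$, where $y_0=\pi/(2\kappa)$. At each of them $\Phi'$ and one of $e^{\pm i\Phi}$ have simple poles.

By a {\em monotone breather} we mean an even solution $\theta\in\ell_2$ of (\ref{F}), with $\alpha>0$, such that $\pi>\theta_0>\theta_1>\cdots>0$. Four elementary facts will be used.

(a) Let $\alpha>0$, and consider a solution with values in $[0,\pi]$ which is nonincreasing on $\Z$, or is even and nonincreasing for $j\ge0$. If $\sin\theta_j=0$ at one site, then (\ref{F}) gives $\sin\theta_{j\pm1}=0$, and so the solution is static. Otherwise, by (\ref{diff}), $d_j=0$ forces $d_{j\pm1}=0$. Thus the solution is static, constant, or strictly decreasing with values in $(0,\pi)$.

(b) Suppose that a solution in $\ell_2$ with $\alpha>0$ has $\theta_n\ge0$ and $|\theta_j|<\beta$ for $j\ge n$. Then $\theta_n\ge\theta_{n+1}\ge\cdots\ge0$. For a negative minimum beyond $n$ would contradict (\ref{F}), and then $p_j\ge0$ for $j\ge n$ by (\ref{sums}).

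(c) Suppose that $f(\theta)\ge c\theta$ on $[0,\beta_-]$, with $c>0$. For a monotone breather, (\ref{sums}) gives $\theta_{j-1}\ge(1+c/\alpha)\theta_j$ whenever $j\ge1$ and $\theta_j\le\beta_-$. In particular, monotone breathers are exponentially localized.

(d) Suppose that $f'\le-c<0$ on an interval $I$. Then a monotone breather has at most $2+\pi\sqrt{\alpha/c}$ sites $j\ge0$ with $\theta_j\in I$, and at most one if $3\alpha<c$. Indeed, on a bond joining two such sites, (\ref{diff}) gives
\[
\alpha(2p_j-p_{j-1}-p_{j+1})\ge cp_j .
\]
Since $p_j>0$ for $j\ge0$ and $p_{-1}=-p_0$, this implies $3\alpha\ge c$. If there are $n\ge2$ such sites with $j\ge1$, multiply the inequality on the $l$-th bond between them by $\sin(\pi l/n)$ and sum, to obtain $c\le\alpha\pi^2/n^2$.

We also need the linearized equations. In the rotating frame, let $a_j$ and $b_j$ be the components of a perturbation of $\bn_j$ along the meridian and the parallel. Then \cite{SS}
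\begin{equation}\label{lin}
\dot a=\Lt b,\qquad \dot b=-La,
\end{equation}
where $L=DF$ and $\Lt$ are the two blocks of the Hessian of $H-\omega\NN$. In terms of the bilinear pairing $\ip ab=h\sum_ja_jb_j$,
\begin{align*}
\ip a{La}&=h\sum_j\big\{\alpha\cos d_j\,(a_{j+1}-a_j)^2+f'(\theta_j)a_j^2\big\},\\
\ip b{\Lt b}&=h\sum_j\big\{\alpha(b_{j+1}-b_j)^2+\tilde q_jb_j^2\big\},\\
\tilde q_j&=\alpha(\cos d_j+\cos d_{j-1}-2)+\cos\theta_j(\cos\theta_j-\omega).
\end{align*}
Equation (\ref{F}) implies $\Lt\sin\theta=0$. For a monotone breather and finitely supported $\varphi$, summation by parts shows that the form of $\Lt$ at $b=\varphi\sin\theta$ equals $h\alpha\sum\sin\theta_j\sin\theta_{j+1}(\varphi_{j+1}-\varphi_j)^2$. Hence
\begin{equation}\label{ground}
\inf{\rm spec}\,\Lt=0\quad\hbox{at every monotone breather.}
\end{equation}

Finally, consider reflection symmetric operators with quadratic forms
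$h\sum\{h^{-2}c_j(a_{j+1}-a_j)^2+q_ja_j^2\}$, where $c_j\to1$ and $q_j-f'(\Phi(jh))\to0$ uniformly as $h\to0$. Their min-max values converge to those of $-\partial_x^2+f'(\Phi)$: sampling smooth test functions gives one inequality, and piecewise linear interpolation the other. The limiting operator has essential spectrum $[\kappa^2,\infty)$, and its null vector $\Phi'$ has one zero. By the oscillation theorem we obtain, for some $c>0$ and all small $h$, the following property.
\begin{quote}
(S) There is one eigenvalue below $-c$, with even eigenvector, and one eigenvalue tending to $0$, with odd eigenvector. The rest of the spectrum lies above $c$.
\end{quote}

\section{Analytic results near the continuum limit}\label{large}

We first construct breathers at large coupling, with the exponential accuracy needed in section \ref{stab}. It will be useful to let the coupling be complex, so we take $h>0$ small and set
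\[
\sqrt\alpha=h^{-1}+\tau=\gamma/h,\qquad \gamma=1+\tau h,\qquad \tau\in\mathbb C,\quad |\tau|<1.
\]
Write $f_\gamma=\gamma^{-2}f$, $F_\gamma=\gamma^{-2}F(\cdot,\alpha)$ and $\Phi_\gamma(x)=\Phi(x/\gamma)$. All estimates are uniform in $\tau$, and sequences are measured in the norm $(h\sum|a_j|^2)^{1/2}$.

Let $\delta u(x)=[u(x+h/2)-u(x-h/2)]/h$ and $g(P)=h^{-1}\sin^{-1}(hP)$. Sampling a solution of $\delta\Theta=g(P)$, $\delta P=f_\gamma(\Theta)$ would give a solution of (\ref{F}). Since $\delta$ annihilates the Fourier modes $e^{\pm2\pi ix/h}$, we solve a truncated system instead. Fix a smooth even function $\chi:\R\to[0,1]$, compactly supported in $(-2\pi,2\pi)$ and equal to 1 on $[-3\pi/2,3\pi/2]$, and put
\[
m(\xi)=\chi(\xi)\,\frac{\xi/2}{\sin(\xi/2)}\ \ge0 .
\]
Let $M$ and $T$ be the operators which multiply $e^{i\xi x/h}$ by $m(\xi)$ and $1-\chi(\xi)$ respectively. The truncated system is
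\begin{equation}\label{cut}
\Theta'=Mg(P),\qquad P'=Mf_\gamma(\Theta).
\end{equation}
As $\delta M=(1-T)\partial_x$, a decaying solution satisfies
\begin{equation}\label{res}
\begin{aligned}
\delta\Theta&=g(P)-r_1,& r_1&=Tg(P),\\
\delta P&=f_\gamma(\Theta)-r_2,\qquad& r_2&=Tf_\gamma(\Theta).
\end{aligned}
\end{equation}

We solve (\ref{cut}) in the strip $|\im x|<y_0-Kh$, where $K\ge2|x_0+iy_0|$ will be fixed shortly. Until then, constants $C$ are independent of $K$, provided $Kh$ is small. Let $\rho(x)$ be the smaller of 1 and the distance from $x$ to $\{\pm x_0\pm iy_0\}$. In the strip $\rho\ge Kh$, whereas the singularities of $\Phi_\gamma$ are within $Kh/2$ of these four points. For functions holomorphic in the strip, define
\[
\|u\|_n=\sup\,(1+|x|)^2\rho(x)^n|u(x)| .
\]
By (\ref{sol}), $\|\Phi_\gamma^{(n)}\|_n\le C_n$ for $n\ge1$. Also $f,f',f''$ are $O(\rho^{-2})$ at $\Phi_\gamma+u$ whenever $|u|\le1$.

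The operator $M$ has the form $Mu(x)=\int\check m(s)u(x-hs)\,ds$, with $\check m$ an even Schwartz function of integral 1, and so has $1-T$. Since $\rho(x)\le(1+|s|)\rho(x-hs)$, Taylor's formula gives
\begin{equation}\label{mult}
\|Mu\|_n+\|Tu\|_n\le C\|u\|_n,\qquad
\|(M-1)u\|_n\le Ch^l\|u^{(l)}\|_n\quad(l=1,2).
\end{equation}
In particular, $\|(M-1)u\|_n\le CK^{-1}\|u'\|_{n+1}$.

Put $\Theta=\Phi_\gamma+u$ and $P=\Phi_\gamma'+w$, with $u$ even and $w$ odd. Then (\ref{cut}) reads
\begin{equation}\label{uw}
u'-w=A_1,\qquad w'-f_\gamma'(\Phi_\gamma)u=A_2,
\end{equation}
where
\begin{align*}
A_1&=(M-1)P+M[g(P)-P],\\
A_2&=(M-1)[\Phi_\gamma''+f_\gamma'(\Phi_\gamma)u]
+M[f_\gamma(\Phi_\gamma+u)-f_\gamma(\Phi_\gamma)-f_\gamma'(\Phi_\gamma)u].
\end{align*}
We claim that for any prescribed odd $A_1$ and even $A_2$, the linear system (\ref{uw}) has a solution of the required parity with
\begin{equation}\label{inv}
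\|(u,w)\|:=\|u\|_2+\|u'\|_3+\|w\|_3+\|w'\|_4\le C(\|A_1\|_3+\|A_2\|_4).
\end{equation}
To see this, normalize the last bracket to be 1. Let $\phi_1=\Phi_\gamma'$, and let $\phi_2$ be the even solution of $\phi''=f_\gamma'(\Phi_\gamma)\phi$ with $\phi_1\phi_2'-\phi_1'\phi_2=1$. Take $(u,w)=c_1(\phi_1,\phi_1')+c_2(\phi_2,\phi_2')$, where
\[
c_1=\int_0^x(\phi_2'A_1-\phi_2A_2),\qquad c_2=\int_{-\infty}^x(\phi_1A_2-\phi_1'A_1).
\]
Here $c_1$ is odd, and $c_2$ is even because its integrand is odd. Outside small fixed discs around the singularities, $\phi_1,\phi_1'=O(e^{-\kappa'|\re x|})$ and $\phi_2,\phi_2'=O(e^{\kappa'|\re x|})$, with $\kappa'=\re(\kappa/\gamma)$. So $u,w=O((1+|x|)^{-2})$ there.

In the disc around a singularity $x_*$ of $\Phi_\gamma$, replace $\phi_2$ by the solution $\phi_1\int_{x_*}^x\phi_1^{-2}$, which has a double zero at $x_*$. The new coefficients are bounded on the edge of the disc and obey $c_1'=O(\rho^{-2})$, $c_2'=O(\rho^{-5})$. Integrating inwards along radii, which stay in the strip, gives $c_1=O(\rho^{-1})$ and $c_2=O(\rho^{-4})$. Hence $u=O(\rho^{-2})$ and $w=O(\rho^{-3})$. The bounds on $u'$ and $w'$ follow from (\ref{uw}), and (\ref{inv}) is proved.

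At $u=w=0$, (\ref{mult}) and $g(P)-P=O(h^2P^3)$ give $\|A_1\|_3+\|A_2\|_4\le Ch^2$. On a ball $\|(u,w)\|\le C_1h^2$, with $K\ge C_1$ large, we have $|u|\le K^{-1}$ and $|hP|\le CK^{-1}$. Therefore
\[
|g'(P)-1|\le CK^{-2},\qquad |f_\gamma'(\Phi_\gamma+u)-f_\gamma'(\Phi_\gamma)|\le CK^{-1}\rho^{-2}.
\]
Together with (\ref{mult}), this shows that $(u,w)\mapsto(A_1,A_2)$ has Lipschitz constant at most $C/K$ on the ball. We fix $C_1$ large and then $K$ large. The contraction principle gives a solution of (\ref{cut}) with
\begin{equation}\label{small}
\|(u,w)\|\le C_1h^2,
\end{equation}
which is holomorphic in $\tau$, and real when $\tau$ and $x$ are real.

Let $\eps=e^{-3\pi y_0/(2h)}$, and let $O_*$ denote a bound valid up to a fixed power of $1/h$. By shifting contours, the Fourier transforms of $g(P)$ and $f_\gamma(\Theta)$ at wavenumber $\xi/h$ are $O(h^{-2}e^{-(y_0-Kh)|\xi|/h})$. Thus $r_1,r_2=O_*(\eps)$ in each Sobolev space $H^n(\R)$. Now define $\vartheta(s)_j=\Theta(s+jh)$ and $R(s)=F_\gamma(\vartheta(s))$. By (\ref{res}),
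\begin{equation}\label{R}
R(s)_j=\big(r_2+\delta[r_1/g'(P)]\big)(s+jh)+O_*(\eps^2).
\end{equation}
Sampling is uniformly bounded on $H^1$, so (\ref{R}) holds in the sequence norm, and may be differentiated in $s$. In particular $R,R',R''=O_*(\eps)$.

At $\tau=0$ the operator $L_0=DF_\gamma(\vartheta(0))$ has property (S). Varying $\tau$ changes $\Theta$ and $\delta\Theta$ by $O(h)$ on $\R$, and hence changes $L_0$ by $O(h)$ in norm. So $L_0$ has a uniformly bounded inverse on even sequences. The higher derivatives of $F_\gamma$ are $O_*(1)$, and a second contraction produces an exact even solution of (\ref{F}),
\begin{equation}\label{exact}
\theta=\vartheta(0)+\eta,\qquad \eta=O_*(\eps),
\end{equation}
holomorphic in $\tau$.

For real $\tau$ this is a monotone breather. Indeed $\theta_j=\Phi_\gamma(jh)+O(h^2)$, so $0\le\theta_j<\pi$ by (b), and $\theta_j$ crosses $\beta$ just once for $j\ge0$. Consequently one of the two expressions
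\[
\alpha p_j=\sum_{l>j}f(\theta_l)=-\tfrac12f(\theta_0)-\sum_{l=1}^jf(\theta_l)
\]
consists of nonnegative terms. Hence $d_j\ge0$, and (a) applies.

To prove uniqueness, take any monotone breather with $\alpha=h^{-2}$. By (\ref{sums}), $\alpha p_j^2\le4\pi$. Testing (\ref{ground}) with the indicator function of $\{j,j+1\}$ gives $\cos d_j\ge-2/\alpha$, so $d_j$ is not near $\pi$. Thus $d_j=O(h)$, and the second sum in (\ref{sums}) is, up to $O(h)$, a Riemann sum for $2V(\theta_j)$, where
\[
V(\theta)=\int_0^\theta f=(1-\cos\theta)(\cos^2(\theta/2)-\omega).
\]
Since $2\alpha p_0=-f(\theta_0)$, we conclude that
\begin{equation}\label{energy}
d_j=O(h),\qquad V(\theta_0)=O(h),\qquad \theta_0>\beta,
\end{equation}
with constants independent of $\omega$. For fixed $\omega$ it follows that $\theta_0\to\Phi(0)$ as $h\to0$. The linear interpolants of $\theta_j$ and $-p_j/h$ are uniformly Lipschitz in $x=jh$, and any limit of them solves the continuum equation with the initial data of $\Phi$. So $\theta_j-\Phi(jh)\to0$ on bounded $x$ intervals, and uniformly by monotonicity. The difference of two monotone breathers is an even null vector of the average of $DF$ along the segment joining them. This average has property (S), so the difference vanishes. This gives

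\begin{thm}\label{th1}
For each $\omega\in(0,1)$ there is $\alpha_\infty$ such that, for $\alpha>\alpha_\infty$, there is exactly one monotone breather $\theta^\alpha$. It depends analytically on $\alpha$, and
$\sup_j|\theta^\alpha_j-\Phi(j/\sqrt\alpha)|=O(1/\alpha)$.
\end{thm}

\section{Global continuation of discrete breathers}\label{global}

Fix $\bar\alpha>\alpha_\infty$. In the set of monotone breathers $(\theta,\alpha)$ with $0<\alpha\le\bar\alpha$, let $\CC$ be the path component of $(\theta^{\bar\alpha},\bar\alpha)$. We shall show that $\CC$ reaches $\alpha=0$.

The first task is to bound the width of its members. We claim that if $J$ is large enough, no monotone breather with $\alpha\le\bar\alpha$ has $\theta_J=\pi/2$. If the claim fails, translating and passing to a limit gives a nonincreasing solution $\theta:\Z\to[0,\pi]$ with $\theta_0=\pi/2$. Its equation at $j=0$ is
\begin{equation}\label{equator}
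\alpha(\cos\theta_1+\cos\theta_{-1})=\omega,
\end{equation}
so $\alpha>0$, and $\theta$ is strictly decreasing by (a). Its limits at $\pm\infty$ are zeros of $f$, and $\sum_jf(\theta_j)=0$. As $f(\theta_0)<0$, some $\theta_j$ is below $\beta$. So $\theta$ is a domain wall running from $\pi$ to $0$.

We compare the two halves of this wall, $u_j=\theta_j$ and $v_j=\pi-\theta_{-j}$. For $j\ge1$ they lie in $(0,\pi/2)$ and solve (\ref{F}) with frequencies $\omega$ and $-\omega$ respectively. Both tend to $0$, and $v_1>u_1$ by (\ref{equator}). Define
\[
\Gamma(a,b)=\frac{\sin(a-b)}{\sin a\cos a}=\frac{\cos b}{\cos a}-\frac{\sin b}{\sin a},
\]
which increases with $a$ and decreases with $b$, and put
\begin{gather*}
X_j=\Gamma(v_j,v_{j+1})-\Gamma(u_j,u_{j+1}),\qquad
Y_j=\Gamma(v_j,v_{j-1})-\Gamma(u_j,u_{j-1}),\\
\Delta_j=\sin^2v_j-\sin^2u_j .
\end{gather*}
The two equations give
\begin{equation}\label{XY}
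\alpha(X_j+Y_j)=-\omega(\sec u_j+\sec v_j)<0 .
\end{equation}
Geometric means are concave, so $-2\cos(a-b)$ is a convex function of $(\sin^2a,\sin^2b)$. (Convexity in the squares of the unknowns is familiar from uniqueness proofs for elliptic equations \cite{BBL,BO}.) The gradient in these variables is $(\Gamma(a,b),\Gamma(b,a))$, and therefore
\begin{equation}\label{convex}
X_j\Delta_j+Y_{j+1}\Delta_{j+1}\ge0 .
\end{equation}
Now $\Delta_1>0$ and $Y_1=1/\sin u_1-1/\sin v_1>0$. If $\Delta_j,Y_j>0$, then $X_j<0$ by (\ref{XY}), which forces $\Delta_{j+1}>0$ by the monotonicity of $\Gamma$. Then (\ref{convex}) gives $Y_{j+1}\Delta_{j+1}\ge-X_j\Delta_j>Y_j\Delta_j$. So $Y_j\Delta_j$ is positive and increasing. But $\Delta_j\to0$, while $Y_j<-X_j\le\Gamma(u_j,u_{j+1})\le\sec u_1$. This contradiction proves the claim.

Choose such a $J$ with $\theta^{\bar\alpha}_J<\pi/2$. By connectedness, $\theta_J<\pi/2$ throughout $\CC$. Take $0<\beta_-<\beta<\beta_+<\pi/2$ with $f'<0$ on $[\beta_-,\beta_+]$. The number of sites with $\theta_j\in[\beta_+,\pi/2]$ is bounded on $\CC$, because $f$ is negative and bounded away from zero there, while any sum of consecutive $f(\theta_j)$ has modulus at most $2\bar\alpha$. The number with $\theta_j\in[\beta_-,\beta_+]$ is bounded by (d). Fact (c) now gives constants $C,c>0$ such that
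\begin{equation}\label{decay}
0<\theta_j\le Ce^{-c|j|}\quad\hbox{on }\CC .
\end{equation}
In particular the closure $\overline\CC$ in $\ell_2\times[0,\bar\alpha]$ is compact.

This allows a reduction to finite dimensions. The equations $F_j=0$, $j>N$, have linearization at $0$ bounded below by $\kappa^2$. Hence, for $|\theta_N|<r$ and $0\le\alpha\le\bar\alpha$, they have a unique small solution $(\theta_j)_{j>N}$ in $\ell_2$, analytic in $(\theta_N,\alpha)$ and odd in $\theta_N$. Here $r$ and the meaning of ``small'' are independent of $N$, so by (\ref{decay}) we can choose $N$ such that all of $\overline\CC$ is covered. The remaining equations define an analytic vector field
\[
{\bf v}_\alpha=(\tfrac12F_0,F_1,\ldots,F_N)\quad\hbox{on}\quad(\R/2\pi\Z)^N\times(-r,r).
\]
It is invariant under the involution $\theta\mapsto-\theta$, which fixes the static solutions. At a zero, its derivative is the Schur complement of the positive tail block in the form of $L/2$ on even sequences. So a nondegenerate zero has index $(-1)^n$, where $n$ is the number of negative eigenvalues of $L$ with even eigenvector.

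By (a) and (b), the monotone breathers are both open and closed among the nonstatic zeros with $\alpha>0$. Real analytic sets are locally path connected \cite{Loj}, so $\CC$ is also open and closed among these zeros. Any point of $\overline\CC\setminus\CC$ with positive coupling is therefore of the form $(S^k,\hat\alpha)$, with $k\le J$.

Consider such a point. At $S^k$ the operators $L$ and $\Lt$ are conjugate by ${\rm diag}(\cos S^k_j)$. By (\ref{ground}) and continuity, $0$ is the bottom of their spectrum at $\hat\alpha$. It is a simple eigenvalue with even eigenvector, since the essential spectrum begins at $\kappa^2$ and $\Lt$ has negative off-diagonal entries. Moreover $L$ is affine in $\alpha$ along the static line, and $L\ge\kappa^2$ at $\alpha=0$. So $L$ is positive definite for $\alpha<\hat\alpha$, and its lowest eigenvalue crosses zero with negative speed. It follows that $\hat\alpha$ is determined by $k$, so there are only finitely many such points. It also follows that the index of $S^k$ changes from $+1$ to $-1$ as $\alpha$ increases through $\hat\alpha$.

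When a simple isolated eigenvalue crosses zero with nonzero speed, the Crandall--Rabinowitz theorem \cite{CR} says that the nearby solutions consist of the given branch and exactly one arc crossing it. Here one half of that arc meets $\CC$, and hence lies in $\CC$. By symmetry the other half lies in the disjoint set $-\CC$.

Away from these finitely many exceptional couplings, the slice of $\CC$ at $\alpha$ is a compact isolated set of zeros of ${\bf v}_\alpha$. Let $\iota(\alpha)$ be its total index, that is, its Brouwer degree. This is locally constant, and $\iota(\bar\alpha)=-1$ by theorem \ref{th1} and (S). Suppose that $\overline\CC$ meets $n$ static lines at $\hat\alpha$. Over a short closed interval around $\hat\alpha$, the union of $\CC$, $-\CC$ and these lines is compact and open in the zero set. Its total index is therefore the same on both sides:
\[
2\iota(\hat\alpha-0)+n=2\iota(\hat\alpha+0)-n .
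\]
So $\iota$ can only decrease as $\alpha$ decreases. Hence $\iota\le-1$ wherever it is defined, and $\CC$ contains breathers with arbitrarily small $\alpha$.

By compactness, a sequence of these converges to a solution at $\alpha=0$, which is nonincreasing for $j\ge0$ and takes values in $\{0,\beta,\pi\}$. By (d), it takes the value $\beta$ at no more than one site $j\ge0$. It is not an $S^k$, whose unique local continuation is static. So it is some $B^k$. The local continuation of $B^k$ then meets $\CC$, and therefore lies in $\CC$ for all small $\alpha>0$. We have established the first conjecture.

\begin{thm}\label{th2}
For every $\omega\in(0,1)$ there are $k\ge0$ and a continuous path in $\ell_2\times[0,\infty)$ which starts at $(B^k,0)$, consists thereafter of monotone breathers of frequency $\omega$, and eventually follows the branch $\theta^\alpha$ to the soliton as $\alpha\to\infty$. In particular, an exponentially localized breather exists for every $\omega\in(0,1)$ and every $\alpha>0$.
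\end{thm}

We can also say which $k$ occur at the two ends of the frequency range. Note that $\Phi(0)=2\cos^{-1}\sqrt\omega$ and $V(\pi/2)=\frac12-\omega$. If $\omega>\frac12$ and $k\ge1$, the path contains a breather with $\theta_0=\pi/2$. There $2\alpha p_0=\omega$, so (\ref{sums}) and $f\le\kappa^2$ give $\omega^2/(4\alpha)\le\pi\kappa^2$. For $\omega$ near 1 this makes $\alpha$ large, contradicting (\ref{energy}).

Now suppose that paths start from one fixed $B^k$ for a sequence $\omega\to0$, and put $J=k+1$. We may take the paths to be injective. Each contains a breather with $\theta_J=\pi/2$. The couplings of these breathers are bounded, since otherwise $\theta_0\to\pi/2$ along a subsequence, contrary to (\ref{energy}). Pass to a pointwise limit, which solves (\ref{F}) with $\omega=0$. By (d), only finitely many of its entries equal $\pi/2$.

Suppose that the limiting coupling is positive. For $0\le j\le2J$, the sequences $u_j=\theta_{J+j}$ and $v_j=\pi-\theta_{J-j}$ lie in $[0,\pi/2]$ and solve the same recurrence. They agree at $j=0$, and at $j=1$ by (\ref{equator}). The sine is injective on $[-\pi/2,\pi/2]$, so they agree throughout, and $\theta_{3J}=\pi-\theta_{-J}=\pi/2$. Thus $\theta_{J+1}=\pi/2$, and the recurrence gives $\theta_j=\pi/2$ for all $j\ge J$, a contradiction.

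So the limiting coupling is zero, and by (c) and (d) our breathers converge in $\ell_2$ to $B^J$. By the implicit function theorem in $(\alpha,\omega)$, the solutions in a fixed neighbourhood of $(B^J,0)$ form, for each small $\omega$, a single arc ending at $\alpha=0$. An injective path which enters this arc from outside cannot leave it again. This contradiction yields

\begin{thm}\label{th3}
If $\omega$ is sufficiently close to $1$, every path as in theorem \ref{th2} starts from the 1-site breather $B^0$. As $\omega\to0$, the smallest $k$ for which such a path exists tends to infinity.
\end{thm}

\section{Linear and nonlinear stability}\label{stab}

The stability of $\theta^\alpha$ depends on the sign of the small eigenvalue $\nu(\alpha)$ of $L$ given by (S). To compute it we return to the setting of section \ref{large}, including complex $\tau$. The eigenvalue remains simple and uniformly isolated, and so is holomorphic in $\tau$. We identify $L$ with $DF_\gamma(\theta)$, since the factor $\gamma^2=1+O(h)$ does not affect the result.

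Let $\psi=\vartheta'(0)$. Differentiating $R(s)=F_\gamma(\vartheta(s))$ at $s=0$, and expanding $F_\gamma(\vartheta(0)+\eta)=0$, we find
\[
L_0\psi=R',\qquad D^2F_\gamma(\psi,\psi)=R''-L_0\vartheta'',\qquad L_0\eta=-R+O_*(\eps^2).
\]
In particular $L\psi=O_*(\eps)$, so $\psi$ differs by $O_*(\eps)$ from its spectral projection onto the $\nu$ eigenspace. Since $F_\gamma$ is a gradient, its derivatives are symmetric for our pairing. Thus, up to errors $O_*(\eps^2)$,
\[
\nu\ip\psi\psi=\ip\psi{L\psi}=\ip\psi{R'}+\ip\eta{D^2F_\gamma(\psi,\psi)}
=\frac{d}{ds}\Big|_{0}\ip{\vartheta'(s)}{R(s)} .
\]
Insert (\ref{R}), sum by parts and use $\delta\Theta'=g'(P)P'-r_1'$. To the same accuracy, and with the $s$ derivative included,
\[
\ip{\vartheta'(s)}{R(s)}=h\sum_j(\Theta'r_2)(s+jh)-h\sum_j(P'r_1)(s+jh+h/2).
\]
The functions $\Theta'r_2$ and $P'r_1$ are odd, and are $O(\rho^{-3}(1+|x|)^{-4})$ in the strip. Apply the Poisson summation formula. The zeroth harmonic does not contribute to the derivative, and those of order $|n|\ge2$ contribute $O_*(e^{-4\pi y_0/h})$. In the harmonics $n=\pm1$, the shift by $h/2$ reverses the sign of the second sum. Hence
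\begin{equation}\label{mel}
\nu\ip\psi\psi=-\frac{4\pi i}{h}\int_\R(\Theta'r_2+P'r_1)\,e^{2\pi ix/h}\,dx+O_*(e^{-3\pi y_0/h}).
\end{equation}

The integral is governed by the singularities $x_\sigma=-\sigma x_0+iy_0$, $\sigma=\pm1$. Near $x_\sigma$ we have $\Phi'\sim\sigma/[i(x-x_\sigma)]$, and $e^{-i\sigma\Phi}$ has a simple pole. Introduce inner variables by
\[
x=\gamma x_\sigma-ihz,\qquad Q_h(z)=\sigma hP(x),\qquad U_h(z)=-2i\sigma u(x).
\]
By (\ref{small}) and Montel's theorem, any sequence $h\to0$, with arbitrary values of $\tau$, has a subsequence along which $(U_h,Q_h)$ converges locally uniformly in $\re z>2K$. The limit $(U,Q)$ satisfies
\begin{equation}\label{inb}
U=O(z^{-2}),\quad U'=O(z^{-3}),\quad Q-z^{-1}=O(z^{-3}),\quad (Q-z^{-1})'=O(z^{-4}).
\end{equation}
The dominant term of $f(\Theta)$ near $x_\sigma$ is a multiple of $e^{-2i\sigma\Theta}$, and $f_\gamma(\Phi_\gamma)=\Phi_\gamma''$. Therefore
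\begin{gather*}
i\sigma h^2f_\gamma(\Theta)\to E:=z^{-2}e^U,\qquad
\sigma h\Theta'\to G:=z^{-1}-\tfrac12U',\\
\sigma hg(P)\to\Psi:=\sin^{-1}Q .
\end{gather*}
In the variable $z$, the operators $M$ and $1-T$ are convolutions along vertical lines with integrable kernels independent of $h$. They multiply $e^{-\xi z}$ by $m(\xi)$ and $\chi(\xi)$. The rescaled functions are uniformly bounded on these lines, so we may pass to the limit in (\ref{cut}):
\begin{equation}\label{inner}
G=M\Psi,\qquad -Q'=ME .
\end{equation}

Equations (\ref{inb}) and (\ref{inner}) determine $(U,Q)$ uniquely. To see this, let $(U_*,Q_*)$ be the difference of two solutions. On the half plane $\re z>K'$ use the norms $\|\cdot\|_n=\sup|z|^n|\cdot|$, combined as in (\ref{inv}). The Lipschitz estimates of section \ref{large}, with $|z|$ in place of $\rho/h$, give
\begin{gather*}
-\tfrac12U_*'-Q_*=A_1,\qquad -Q_*'-z^{-2}U_*=A_2,\\
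\|A_1\|_3+\|A_2\|_4\le(C/K')\|(U_*,Q_*)\|.
\end{gather*}
The homogeneous solutions are $(z^{-1},\frac12z^{-2})$ and $(z^2,-z)$, and by (\ref{inb}) the coefficients of $(U_*,Q_*)$ in this basis vanish at infinity. Their derivatives are bounded by $C|z|^{-2}$ and $C|z|^{-5}$ times $\|A_1\|_3+\|A_2\|_4$. Integrating along rays gives (\ref{inv}) once more, so $U_*=Q_*=0$ if $K'$ is large. Consequently the limit is independent of the subsequence and of $\tau$, $\sigma$ and $\omega$, and it is real for real $z$.

Now move the contour in (\ref{mel}) to $\im x=y_0-4Kh$, split it at $\re x=0$, and use the appropriate inner variable on each half. The function $ih^3(\Theta'r_2+P'r_1)$ is bounded there by $C|z|^{-3}$, and for both values of $\sigma$ it converges to
\[
Z=G\cdot TE+ME\cdot T\Psi .
\]
Let a hat denote the inverse Laplace transform, and put
\[
\Sigma=\hat Z(2\pi)=\frac1{2\pi i}\int_{\re z=4K}Z(z)e^{2\pi z}\,dz .
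\]
By dominated convergence, the half containing $\re x_\sigma$ contributes
$-2\pi ih^{-2}e^{2\pi ix_\sigma\sqrt\alpha}\,(\Sigma+o(1))$
to the integral. Adding the two halves,
\begin{equation}\label{nu}
\nu\ip\psi\psi=-16\pi^2\alpha^{3/2}e^{-\pi^2\sqrt\alpha/\kappa}
\big[\Sigma\cos(2\pi x_0\sqrt\alpha)+o(1)\big],
\end{equation}
uniformly in $\tau$. Here $\ip\psi\psi\to\int\Phi'^2dx$.

We must show that $\Sigma\ne0$. A function which is holomorphic and $O(z^{-n})$ in a right half plane, with $n\ge2$, is the Laplace transform of a continuous, exponentially bounded function which is $O(\xi^{n-1})$ at $0$. So by (\ref{inb}), $\hat Q,\hat\Psi,\hat G,\hat E$ are real and continuous on $[0,\infty)$, with $\hat G(0)=1$ and $\hat E=\xi+O(\xi^3)$. Transforming (\ref{inner}), the identity $-E'=2EG$ and the series for $\sin^{-1}$, we get
\[
\xi\hat Q=m\hat E,\qquad
\hat\Psi=\hat Q+\tfrac16\hat Q*\hat Q*\hat Q+\cdots,\qquad
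\hat G=m\hat\Psi,\qquad \xi\hat E=2\hat E*\hat G .
\]
Every coefficient in the series is positive. Suppose that $\hat E$ has a first positive zero $\xi_0$. The first three equations show in turn that $\hat Q,\hat\Psi,\hat G\ge0$ on $[0,\xi_0]$, and the fourth then gives $\hat E(\xi_0)>0$, which is absurd. Hence $\hat E>0$ and $\hat\Psi,\hat G\ge0$ on $(0,\infty)$. It follows that
\begin{equation}\label{Sigma}
\Sigma=\int_0^{2\pi}(1-\chi(\xi))\big[\hat E(\xi)\,\hat G(2\pi-\xi)+\hat\Psi(\xi)\,(m\hat E)(2\pi-\xi)\big]\,d\xi>0,
\end{equation}
since the integrand is nonnegative, and is positive near $2\pi$.

The error term in (\ref{nu}) is holomorphic in $\tau$, so by Cauchy's estimate its derivative at $\tau=0$ is also $o(1)$. Thus the large real zeros of $\nu$ are simple, and there is exactly one, $\alpha_n$, for each large zero of the cosine:
\begin{equation}\label{edges}
\sqrt{\alpha_n}=\frac{(2n+1)\sqrt{1-\omega}}{4\tanh^{-1}\sqrt{1-\omega}}+o(1)\qquad(n\to\infty).
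\end{equation}
On $(\alpha_n,\alpha_{n+1})$, $\nu$ is positive for even $n$ and negative for odd $n$. At $\alpha_n$ the kernel of $L$ is spanned by an odd vector, so the Crandall--Rabinowitz theorem provides a bifurcating arc of breathers which are not even.

It remains to relate $\nu$ to the dynamics, and from now on $\tau=0$. By theorem \ref{th1}, $\tilde q_j$ converges uniformly to the samples of $(\sin\Phi)''/\sin\Phi$. The corresponding continuum operator has ground state $\sin\Phi$, with eigenvalue $0$. So the argument leading to (S) shows that $\Lt\ge c>0$ on odd sequences, uniformly in $h$. We need two limits,
\begin{equation}\label{limits}
\ip{\sin\theta}{L^{-1}\sin\theta}\to\frac{d}{d\omega}\big(4\tanh^{-1}\kappa\big)<0,\qquad
\ip\psi{\Lt^{-1}\psi}\to\frac{2\kappa}{\omega},
\end{equation}
where the inverses act on even and odd sequences respectively. Both inverses are uniformly bounded, so it suffices to sample decaying solutions of the continuum equations. For the first limit,
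\[
(-\partial_x^2+f'(\Phi))\,\partial_\omega\Phi=\sin\Phi,\qquad \int(1-\cos\Phi)\,dx=4\tanh^{-1}\kappa .
\]
For the second, the continuum version of $\Lt$ maps $\varphi\sin\Phi$ to $-(\varphi'\sin^2\Phi)'/\sin\Phi$. This equals $\Phi'$ if $\varphi$ is the odd function with $\varphi'=-1/(1+\cos\Phi)$, and then
\[
\int\Phi'\varphi\sin\Phi\,dx=\int\tan^2(\Phi/2)\,dx=2\kappa/\omega .
\]

The first limit is the Vakhitov--Kolokolov condition, which we use in the standard way \cite{GSS}. On even sequences $L$ is invertible with one negative eigenvalue, so by (\ref{limits}) it is positive definite on those orthogonal to $\sin\theta$. Let $\NN_0$ be the value of $\NN$ at the breather, and consider the conserved, rotation invariant function
\[
W=H-\omega\NN+\Lambda(\NN-\NN_0)^2 .
\]
The breather is a critical point of $W$, with Hessian proportional to
\begin{equation}\label{hess}
\ip a{La}+2\Lambda h^{-1}\ip{\sin\theta}a^2+\ip b{\Lt b}.
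\end{equation}
For large $\Lambda$, this form is coercive on even perturbations with $b$ orthogonal to $\sin\theta$. The omitted direction is tangent to the orbit of the breather. The form is conserved by (\ref{lin}), so even perturbations grow at most linearly in either time direction, and contribute only imaginary spectrum.

If $\nu>0$, then (\ref{hess}) is coercive on odd perturbations too. Near the orbit, $W$ then exceeds its value on the orbit by an amount comparable to the squared $\ell_2$ distance from it. Conservation of $W$ gives orbital stability for the full nonlinear flow.

In all cases, odd perturbations obey $\ddot a=-\Lt La$, and $\Lt L$ is similar to the symmetric operator $\Lt^{1/2}L\Lt^{1/2}$. If $\nu\ge0$ there is no exponential growth. If $\nu<0$, this operator has exactly one negative eigenvalue $-\mu$, where
\[
\mu=\max_{a\ {\rm odd}}\frac{-\ip a{La}}{\ip a{\Lt^{-1}a}} .
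\]
By (S), a unit vector with positive numerator lies within $O(|\nu|^{1/2})$ of the $\nu$ eigenspace. As $\Lt^{-1}$ is uniformly bounded,
$\mu=|\nu|\ip\psi\psi(1+o(1))/\ip\psi{\Lt^{-1}\psi}$.
Following \cite{SS}, define $\mu(\alpha)$ in general to be the maximum of $(\re\lambda)^2$ over the spectrum of (\ref{lin}). Combining (\ref{nu})--(\ref{limits}), we arrive at

\begin{thm}\label{th4}
For each $\omega\in(0,1)$ there is an increasing sequence $\alpha_n$, $n\ge n_0$, satisfying (\ref{edges}), with the following properties.
\begin{itemize}
\item[(i)] If $n$ is even and $\alpha_n<\alpha<\alpha_{n+1}$, the breather $\theta^\alpha$ is nonlinearly orbitally stable in $\ell_2$, for all time and with no symmetry imposed on the perturbations.
\item[(ii)] If $n$ is odd and $\alpha_n<\alpha<\alpha_{n+1}$, it is linearly unstable. Its spectrum off the imaginary axis is a single pair of real eigenvalues, with odd eigenvectors.
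\item[(iii)] At each $\alpha_n$ there is a bifurcation which breaks the symmetry $j\mapsto-j$.
\item[(iv)] As $\alpha\to\infty$,
\[
\mu(\alpha)=\frac{8\pi^2\Sigma\,\omega}{\kappa}\,\alpha^{3/2}e^{-\pi^2\sqrt\alpha/\kappa}
\Big[\max\{\cos(2\pi x_0\sqrt\alpha),0\}+o(1)\Big],
\]
where $\kappa=\sqrt{1-\omega}$, $x_0=\kappa^{-1}\tanh^{-1}\kappa$, and the constant $\Sigma>0$ of (\ref{Sigma}) is independent of $\omega$.
\end{itemize}
\end{thm}

\section{Conclusion}

We have removed the restriction to weak coupling from the existence theorem of \cite{SS}, throughout the frequency range of the soliton (\ref{sol}), and have shown that the uncoupled and continuum limits are joined by a path of breathers. Near the continuum end of this path, stability is lost and regained infinitely often, at points which are asymptotically equally spaced in $\sqrt\alpha$. The spacing has a simple interpretation. The soliton is a pair of domain walls, each $x_0\sqrt\alpha$ lattice spacings from its centre. It is unstable when the walls are close to lattice sites, and stable when they are close to the midpoints of bonds.

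Some features of the numerical picture in \cite{SS} remain unproved. Theorem \ref{th3} shows that infinitely many of the $B^k$ are needed as starting points, but not that the frequencies belonging to each $k$ form a single interval, nor that these intervals shrink monotonically. The path of theorem \ref{th2} may turn back in $\alpha$ or meet other branches. Theorem \ref{th4} gives no explicit value of $n_0$, and so does not locate the first few bands.

Two further questions suggest themselves. The sign argument for $\Sigma$ used little more than the positivity of $m$ and of the Taylor coefficients of the inner nonlinearities, so it may apply to other lattices, including the DNLS equation. Also, the pinning eigenvalue vanishes exactly at the couplings $\alpha_n$, which makes these the natural places to look for the mobile breathers discussed in \cite{SS}.

\end{document}
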